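# Sharp bounds for weakly mutually uncorrelated codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yazdi, Kiah, Gabrys and Milenkovic determined the maximum size of a $\kappa$-weakly mutually uncorrelated code, and of a GC-balanced one, up to constant factors. We show that for $\kappa=o(n)$ the maximum size is asymptotic to $(1-q^{-\kappa})q^n/(en)$. This extends Blackburn's recent theorem for $\kappa=1$ and improves its error term from $O(n^{-1/4})$ to $O(n^{-1/2})$. For balanced codes we determine the maximum within a factor $1+2/n$ for every $\kappa$. When $\kappa$ is linear in $n$, we find the sharp constant at infinitely many ratios and show that it jumps there. For $\kappa=n-1$ and odd $n$ we find the exact maximum, which proves a conjecture of Lichiardopol.

## 1. Introduction

Fix $q\ge2$, let $\Sigma=\{0,\dots,q-1\}$, and let $1\le\kappa<n$. A code $C\subseteq\Sigma^n$ is *$\kappa$-weakly mutually uncorrelated* ($\kappa$-WMU) if no word whose length lies in $[\kappa,n-1]$ is both a prefix of a codeword and a suffix of a codeword. Put
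$$w=n-\kappa+1.$$
Equivalently, distinct occurrences of codewords in any sequence start at least $w$ positions apart. Let $A_q(n,\kappa)$ be the maximum size of such a code, and put
$$\Phi=w\,A_q(n,\kappa)/q^n.$$

For even $q$ and $n$, give half the letters weight $+1$ and the others weight $-1$. A word is *balanced* if its total weight is zero; for $q=4$ this is GC-balance. There are $N_{\rm bal}=\binom n{n/2}(q/2)^n$ balanced words. Let $A^{\rm bal}_q(n,\kappa)$ be the maximum size of a $\kappa$-WMU code of balanced words.

### Previous results

**General $\kappa$.** Yazdi et al. [1, Theorem 3] proved $c_q\le\Phi\le1$, where $c_2\approx0.047$ and $c_4\approx0.062$. Their lower bound pads a $1$-WMU code with arbitrary letters, and Stanovnik [3] enlarged these padded codes. Blackburn, Esfahani, Kreher and Stinson [2] gave the upper bound $A_q(n,\kappa)\le q^n/(2w-1)$, which holds for $n\le2w-1$. (It is quoted without a restriction, but one is needed, since $A_2(5,4)=12$.) Thus the best upper constant for $2\le\kappa=o(n)$ was $1/2$.

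**The case $\kappa=1$.** The construction of Gilbert [4] and Levenshtein [5] attains the constant $(q-1)/(qe)$ along a subsequence of lengths. Levenshtein proved $\Phi\le1/e+O(1/n)$. Blackburn [6] recently proved
$$\Phi\le\frac{q-1}{qe}+O(n^{-1/4}).$$

**Balanced codes.** By [1, Theorem 6], $c_2N_{\rm bal}/w\le A_4^{\rm bal}(n,\kappa)\le N_{\rm bal}/w$. For $\kappa=1$, the Dyck-path codes of Bilotta, Pergola and Pinzani [7] are larger. They are essentially the case $\kappa=1$ of our construction in Section 4.

**The case $\kappa=n-1$.** This is the independence problem for de Bruijn graphs. For odd $n$, the exact answer for all $q$ was known for $n=3,5,7$ (Lichiardopol [8]) and for $n=11,13,17$ (Majer and Novaga [9]). Lichiardopol conjectured the same formula for every odd prime.

### New results

**Theorem 1.** Put $\gamma=1-q^{-\kappa}$.

- (a) Uniformly in $\kappa$, we have $nA_q(n,\kappa)/q^n\ge\gamma/e-O_q(n^{-1}\log n)$.
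- (b) For fixed $\kappa$, we have $nA_q(n,\kappa)/q^n\le\gamma/e+O_{q,\kappa}(n^{-1/2})$.
- (c) With an absolute implied constant, $\Phi\le1/e+O(\sqrt{\kappa/n})$.

Consequently, whenever $\kappa=o(n)$,
$$A_q(n,\kappa)=\left(\frac{1-q^{-\kappa}}e+o(1)\right)\frac{q^n}{n}.$$

The last statement follows from (a)–(c) by passing to subsequences on which $\kappa$ is constant or tends to infinity.

**Theorem 2.** For all even $q,n$ and all $1\le\kappa<n$,
$$\frac{\lfloor n/w\rfloor}{n+2}\,N_{\rm bal}\le A_q^{\rm bal}(n,\kappa)\le\frac{\lfloor n/w\rfloor}{n}\,N_{\rm bal}.$$

**Theorem 3.** Let $n\to\infty$.

- (a) If $w=o(n)$, then $\Phi=1-(1+o(1))(w-1)/n$.
- (b) If $m\ge2$ is an integer, $n<mw$ and $n/w\to m$, then $\Phi\to1-1/m$.
- (c) There is a nondecreasing function $F$ on $(1,\infty)$, independent of $q$, with the following property. If $n/w\to\alpha>1$, then every limit point of $\Phi$ lies in $[F(\alpha-),F(\alpha+)]$. Moreover $F(1+)=1/e$, and $F(m-)=1-1/m<F(m+)$ for every integer $m\ge2$.

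For example, $A_q(n,\lfloor n/2\rfloor)\sim q^n/n$. This is the largest $\kappa$ allowed in the concatenation encoder of [1, Section VIII].

**Theorem 4.** For every $q\ge2$ and every odd $n\ge3$,
$$A_q(n,n-1)=\frac12\Big(q^n-\frac1n\sum_{d\mid n}\varphi(d)\,q^{n/d}\Big),$$
where $\varphi$ is Euler's function.

We do not determine $F$ between consecutive integers, and we do not treat the distance and primer-dimer constraints of [1].

## 2. Proof of Theorem 1(a)

We modify the Gilbert–Levenshtein construction so that the frequency of its marker can be tuned to any length. Let $n$ be large and put $h=\lfloor\log_qn\rfloor-2$. Choose $U\subseteq\Sigma^{h-2}$ of size $\lfloor q^{2h}/n\rfloor$, which is possible because $q^{h+2}\le n$.

Call the words $0^h1u1$, $u\in U$, *markers*. They have length $2h$ and total density
$$\lambda=|U|q^{-2h}=1/n-O(n^{-2}).$$
No proper suffix of a marker is a prefix of a marker: a suffix of length at most $h$ ends in $1$, and a longer proper suffix has a $1$ among its first $h$ letters.

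Let $C$ consist of all words formed by a marker followed by a word $z$ of length $N=n-2h$ such that

1. $z$ contains no marker;
2. no suffix of $z$ of length at least $\kappa$ is a proper prefix of a marker.

A forbidden overlap cannot begin inside the initial marker, and conditions 1 and 2 prevent it from beginning in $z$. So $C$ is $\kappa$-WMU.

Let $g_j$ be the probability that a uniform word of length $j$ contains no marker. Then $g_j=1$ for $j<2h$, and $g_j\ge g_{j-1}-\lambda g_{j-2h}$ otherwise. Put $\lambda'=\lambda(1+4h\lambda)$. For large $n$ we have $\lambda\le\lambda'(1-\lambda')^{2h}$, so induction gives $g_j\ge(1-\lambda')g_{j-1}$. Hence $g_N\ge e^{-1}-O(h/n)$.

The probability that $z$ ends in a proper marker prefix longer than $h$ is at most $hq^{-h}=O(h/n)$. Any other failure of condition 2 requires that $\kappa\le h$ and that $z$ ends in $0^\kappa$. The probability of this together with condition 1 is at most $q^{-\kappa}g_{N-\kappa}\le q^{-\kappa}g_N+h\lambda$. Therefore
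$$|C|/q^n\ge\lambda\big(\gamma g_N-O(h/n)\big),$$
which proves (a). ∎

## 3. The upper bounds in Theorem 1

Put $k=\kappa-1$. We regard a word $u$ of $j+k$ letters as a *path* of length $|u|=j$ in the de Bruijn graph with vertex set $\Sigma^k$. In this section, lengths are path lengths, and prefixes and suffixes are subpaths of positive length. If $u$ ends at the vertex where $v$ starts, $u\circ v$ denotes their concatenation as paths. Codewords are paths of length $w$, and the WMU condition says that no proper prefix of a codeword is a suffix of a codeword.

Put $\mu(u)=q^{-|u|-k}$ and extend $\mu$ additively to sets of paths. Note that $\mu(u\circ v)=q^k\mu(u)\mu(v)$.

Let $(X_i)_{i\in\mathbb Z}$ be independent uniform letters. The interval $[i,j]$ *carries* the path $X[i,j]=X_{i+1}\cdots X_{j+k}$. A set $D$ of paths of positive length is a *packing* if, in every sequence, distinct intervals carrying members of $D$ share at most an endpoint. A $\kappa$-WMU code is a packing.

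Given a packing $D$, let $E_t$ be the event that some interval starting at $t$ carries a member of $D$. Then $\Pr(E_t)=\mu(D)$. If all lengths in $D$ are at least $s$, then $E_0,\dots,E_{s-1}$ are disjoint, so
$$\mu(D)\le1/s.\tag{1}$$
Define
$$\sigma(D)=\max_{v\in\Sigma^k}\Pr\big(E_0\cup\dots\cup E_{k-1}\mid X[0,0]=v\big),$$
which is $0$ when $k=0$.

### 3.1 Levenshtein's bound with overlaps

The following lemma extends the generating-function argument of [5].

**Lemma 5.** Let $s\ge\max(k,2)$, and let $D$ be a nonempty packing with all lengths in $[s,2s]$. Then, with an absolute implied constant,
$$s\,\mu(D)\le1/e+O\big(\sigma(D)+1/s\big).$$

*Proof.* Write $y=\mu(D)$ and $\sigma=\sigma(D)$. Let $[S,T]$ be the first interval with $S\ge0$ that carries a member of $D$.

For $t\ge0$, the event $T>t-k$ depends only on the letters $X_i$ with $i\le t$, so it is independent of $E_t$. If both events hold, then either $S=t$ or, by the packing property, $T\le t$. Thus
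$$y\Pr(T>t-k)\le\Pr(S=t)+\Pr(E_t,\ T\le t<T+k).\tag{2}$$

Let $z>1$ be such that $G(z)=\mathbb E z^S$ is finite. Multiply (2) by $z^t$ and sum over $t\ge0$. The left side becomes
$$y\,\frac{\mathbb Ez^{T+k}-1}{z-1}\ge y\,\frac{z^sG(z)-1}{z-1}.$$
The event $T=j$ depends only on letters of index at most $j+k$. The disjoint events $E_j,\dots,E_{j+k-1}$ depend only on letters of index greater than $j$. Conditioning on $X[j,j]$ shows that the last term of (2) contributes at most $\sigma\,\mathbb Ez^{T+k}\le\sigma z^{3s}G(z)$. Hence
$$y\big(z^s-1/G(z)\big)\le(z-1)(1+\sigma z^{3s}).\tag{3}$$

Put $z_1=e^{2/s}$. If $G(z_1)<\infty$, then (3) gives $y\le(z_1-1)(1+e^6\sigma)/(e^2-1)$. This suffices, since $2/(e^2-1)<1/e$.

Otherwise $G$ has radius of convergence $z_0\le z_1$. The variable $S$ is a hitting time of the finite Markov chain of windows of $2s+k$ letters, so $G$ is rational. Its coefficients are nonnegative, so $G(z)\to\infty$ as $z\uparrow z_0$. In particular $z_0>1$. Now (3) gives
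$$y\le(z_0-1)z_0^{-s}(1+e^6\sigma)\le\frac1s\Big(1-\frac1s\Big)^{s-1}(1+e^6\sigma).\qquad∎$$

### 3.2 Proof of Theorem 1(c)

Let $C$ be a nonempty $\kappa$-WMU code. For $k=0$, apply Lemma 5. For $k>w/2$, the claim follows from $\Phi\le1$. So assume $1\le k\le w/2$ and put $J=w-k$.

The reversed code $C^{\rm rev}$ is also $\kappa$-WMU. We show that
$$\sigma(C)\,\sigma(C^{\rm rev})\le3k/J.\tag{4}$$
This is in the spirit of Zakharov's overlap inequality [12]. Applying Lemma 5 with $s=w$ to whichever code has the smaller $\sigma$ then proves (c).

Define two events:

- $P_t$: for some $i\in[t,t+k)$, the path $X[i,i+J]$ is a prefix of a codeword.
- $Q_t$: for some $j\in(t-k,t]$, the path $X[j-J,j]$ is a suffix of a codeword.

A codeword starting in $[0,k)$ implies $Q_{w+k-1}$, and this event is independent of $X[0,0]$. So $\sigma(C)\le\Pr(Q_0)$. Symmetrically, $\sigma(C^{\rm rev})\le\Pr(P_0)$.

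The events $Q_t$ and $P_{t+k}$ depend on disjoint sets of letters. So $H_t=Q_t\cap P_{t+k}$ has probability at least $\sigma(C)\sigma(C^{\rm rev})$.

Suppose $3k\le t'-t\le J$ and both $H_t$ and $H_{t'}$ hold. The witnesses $i$ for $P_{t+k}$ and $j$ for $Q_{t'}$ satisfy $1\le j-i\le J<w$. Then $X[i,j]$ is both a proper prefix and a proper suffix of codewords, which is impossible. Hence the events $H_t$, for the multiples $t$ of $3k$ in $[0,J]$, are disjoint. There are more than $J/(3k)$ of them, which proves (4). ∎

### 3.3 Proof of Theorem 1(b)

Fix $q$ and $\kappa$; implied constants may depend on them. Let $n$ be large and let $C$ be a nonempty $\kappa$-WMU code.

Step 1 is a path version of the decomposition of Fimmel et al. [10] and Stanovnik, Moškon and Mraz [11]. Step 2 follows Blackburn's idea [6] of truncating that decomposition. Step 3 produces the factor $\gamma$, and Step 4 gives the improved error term.

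**Step 1: blocks.** Call a pair $(\mathcal P,\mathcal Q)$ of sets of paths of positive length *admissible* if the sets are disjoint, $\mathcal P$ is closed under taking prefixes, and $\mathcal Q$ is closed under taking suffixes. The proper prefixes and the proper suffixes of codewords form an admissible pair. By Zorn's lemma, extend it to a maximal admissible pair $(\mathcal P,\mathcal Q)$.

Both sets are closed under $\circ$. Indeed, $\mathcal P\cup(\mathcal P\circ\mathcal P)$ is closed under prefixes, and it is disjoint from $\mathcal Q$ because $u\circ v\in\mathcal Q$ implies $v\in\mathcal Q$. By maximality it equals $\mathcal P$. The argument for $\mathcal Q$ is symmetric.

A *block* is a path of positive length whose proper prefixes all lie in $\mathcal P$ and whose proper suffixes all lie in $\mathcal Q$. Single edges and codewords are blocks. A block outside $\mathcal Q$ can be added to $\mathcal P$, so by maximality it already lies in $\mathcal P$. Let $L$ and $R$ be the sets of blocks in $\mathcal P$ and in $\mathcal Q$, respectively.

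Occurrences of blocks never cross. If $[i,j]$ and $[i',j']$ carried blocks with $i<i'<j<j'$, then the path on $[i',j]$ would lie in $\mathcal P\cap\mathcal Q$. In particular, the blocks of any one length form a packing, so (1) gives
$$\mu(\{\text{blocks of length }j\})\le1/j.\tag{5}$$

*Claim.* The blocks of length at least $2$ are exactly the paths $l\circ r$ with $l\in L$ and $r\in R$. This factorization is unique, and every proper sub-block of $l\circ r$ lies within $l$ or within $r$.

Closure under $\circ$ shows that each $l\circ r$ is a block. Conversely, a block of length at least $2$ is tiled by its maximal proper sub-blocks, since edges are blocks and blocks do not cross. The first tile is in $L$ and the last is in $R$. So some tile $l\in L$ is immediately followed by a tile $r\in R$. Since $l\circ r$ is a block, maximality of the tiles forces it to be the whole path. Finally, a proper sub-block with the junction in its interior would cross $l$ or $r$. This proves the last assertion and also uniqueness.

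**Step 2: truncation.** Put $K=\lceil\sqrt n\rceil$ and $s=w-K$, and let
$$D=\{l\circ r:\ l\in L,\ r\in R,\ |l|,|r|\le s<|l|+|r|\}.$$
By the claim, these are exactly the blocks longer than $s$ that have no proper sub-block longer than $s$. So every codeword contains a member of $D$. Occurrences of members of $D$ neither cross nor nest, so $D$ is a packing. Also $\sigma(D)\le kq^k\mu(D)=O(1/n)$ by (1). Lemma 5 gives
$$\mu(D)\le\frac1{en}+O(n^{-3/2}).\tag{6}$$

Split $D$ into $D_1,D_2,D_3$ according to whether the length is at most $w-\kappa$, lies in $(w-\kappa,w]$, or exceeds $w$.

**Step 3: random growth.** Start from $u\in D_1\cup D_2$ and repeat the following until the length is $w$. If the current path lies in $\mathcal P$, append a uniform random letter. Otherwise, prepend one. Let $\pi(u)$ be the probability of ending in $C$.

Suppose a codeword $c$ contains $u$, and fix an occurrence. The rule extends every proper prefix of $c$ to the right and every proper suffix of $c$ to the left. So, as long as the chosen letters agree with $c$, the process never tries to step outside $c$. It therefore ends at $c$ with probability at least $q^{-(w-|u|)}=\mu(c)/\mu(u)$. Summing over codewords gives
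$$\mu(C)\le\sum_{u\in D_1\cup D_2}\mu(u)\pi(u).$$

If $u\in D_1$, the process passes through a word of exactly $n-\kappa$ letters and then makes $\kappa$ more steps. At each of these steps, whichever side is extended, exactly one letter preserves the period $n-\kappa$. So with probability $q^{-\kappa}$ the final word has this period. Its first $\kappa$ letters then equal its last $\kappa$ letters, so it is not a codeword. Hence $\pi(u)\le\gamma$. Since $1-\gamma\le\gamma$, we obtain
$$\mu(C)\le\gamma\mu(D_1)+\mu(D_2)\le\gamma\big(\mu(D)+\mu(D_2)-\mu(D_3)\big).\tag{7}$$

**Step 4: comparing $D_2$ with $D_3$.** We show that
$$\mu(D_2)-\mu(D_3)\le O\big(1/(nK)\big).\tag{8}$$
Every $l\circ r\in D_2$ satisfies at least one of the conditions $|r|\le w/2$ and $|l|\le w/2$. Every member of $D_3$ satisfies at most one. By symmetry, it suffices to prove (8) with both sets restricted to $|r|\le w/2$.

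Fix the junction vertex $v$. Let $a_i$ be the measure of the paths in $L$ of length $i$ that end at $v$. For $j\le w/2$, let $b_j$ be the measure of the paths in $R$ of length $j$ that start at $v$. Put $b_j=0$ for $j>w/2$. By (5), $a_i\le1/i$ and $b_j\le1/j$.

For large $n$ we have $w/2\le s<w-\kappa$. By unique factorization, the contribution of $v$ to the restricted difference is exactly
$$q^k\sum_{t=K}^{w-1}a_{w-t}\,\delta_t,\qquad\text{where}\quad\delta_t=\sum_{t-\kappa<j\le t}b_j-\sum_{j>t}b_j.$$
If $\delta_t>0$, then $t<w/2+\kappa$, so $a_{w-t}=O(1/n)$.

If no $\delta_t$ in the sum is positive, there is nothing to prove. Otherwise, let $t_0\ge K$ be least with $\delta_{t_0}>0$. Then
$$\sum_{j>t_0-\kappa}b_j<2\sum_{t_0-\kappa<j\le t_0}b_j\le\frac{2\kappa}{K-\kappa}.$$
Each $b_j$ occurs with a plus sign in at most $\kappa$ of the $\delta_t$. Therefore
$$\sum_{t\ge K}\max(\delta_t,0)\le\frac{2\kappa^2}{K-\kappa}.$$
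Summing over the $q^k$ vertices proves (8).

Together, (6), (7) and (8) give $n\mu(C)\le\gamma/e+O(n^{-1/2})$. ∎

## 4. Balanced codes: proof of Theorem 2

Put $m=\lfloor n/w\rfloor$. The upper bound is the cyclic count of [1], with the floor retained. For each balanced word, at most $m$ of the $n$ cyclic shifts give a codeword, because such shifts are cyclically at least $w$ apart. Hence $n|C|\le mN_{\rm bal}$.

For the lower bound, let $H(t)$ be the total weight of the first $t$ letters of a balanced word. Extend $H$ to $\mathbb Z$ with period $n$. Call $a$ an *anchor* if
$$H(a)=\min H\qquad\text{and}\qquad H(t)>H(a)\quad\text{for }a<t\le a+n/2.$$
A word has at most one anchor modulo $n$. Let $C$ be the set of balanced words with an anchor in $\{0,w,\dots,(m-1)w\}$.

*Size.* Write $n=2\nu$, and let $\mathrm{Cat}_j$ be the Catalan numbers. The sign patterns with anchor $0$ are the Dyck paths whose first return occurs at a time $2i>\nu$. By the Catalan recurrence and the symmetry $i\mapsto\nu+1-i$, their number is
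$$\sum_{(\nu+1)/2\le i\le\nu}\mathrm{Cat}_{i-1}\mathrm{Cat}_{\nu-i}\ge\frac12\mathrm{Cat}_\nu=\frac1{n+2}\binom n{n/2}.$$
Rotation gives the same count for every anchor position. So $|C|\ge mN_{\rm bal}/(n+2)$.

*The WMU property.* Suppose two codewords occur at offsets $0$ and $d$, where $1\le d<w$. Place their periodic height functions $H$ and $H'$ in these coordinates, and add a constant to $H'$ so that they agree on $[d,n]$.

The function $H$ has an anchor $a\in\{w,\dots,(m-1)w\}\cup\{n\}$, where $n$ represents the anchor $0$. The function $H'$ has an anchor $a'=d+jw<n$ with $0\le j<m$. These are distinct points of $[d,n]$, and
$$H(a)\le H(a')=H'(a')\le H'(a)=H(a).$$
So both points minimize both functions.

Let $\delta\in\{1,\dots,n-1\}$ be the residue of $a'-a$ modulo $n$. Since $a$ is an anchor of $H$, we have $\delta>n/2$. Since $a'$ is an anchor of $H'$, we have $n-\delta>n/2$. This is a contradiction. ∎

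## 5. Large $\kappa$: proof of Theorem 3

Call a Borel set $B\subseteq[0,1]^N$ *$w$-separated* if no sequence in $[0,1]$ has two length-$N$ windows in $B$ whose offsets differ by a number in $[1,w-1]$. Taking the supremum over such sets, define
$$\Lambda(N,w)=w\sup_B\operatorname{vol}(B),\qquad F(\alpha)=\limsup_{w\to\infty}\Lambda(\lfloor\alpha w\rfloor,w).$$
Padding shows that $\Lambda$ is nondecreasing in $N$, so $F$ is nondecreasing.

### 5.1 Reduction to real labels

Put $h=\lceil4\log_qn\rceil$. For $n>h$,
$$(1-n^{-2})\,\Lambda(n-h,w)\le\Phi\le\Lambda(n,w).\tag{9}$$
For the right inequality, represent the letters by $q$ equal subintervals of $[0,1]$.

For the left inequality, let $B\subseteq[0,1]^{n-h}$ be $w$-separated. Give each word of $h+1$ letters an independent uniform label in $[0,1]$. The words of $n$ letters whose sequence of $n-h$ labels lies in $B$ form a $\kappa$-WMU code. In a uniform word, two given factors of $h+1$ letters agree with probability $q^{-h-1}$, even if they overlap. So all the factors are distinct with probability at least $1-n^{-2}$, and in that case their labels are independent. The expected density of the code is therefore at least $(1-n^{-2})\operatorname{vol}(B)$.

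Next we show that
$$\Lambda(N,w)\ge F(\beta)\qquad\text{whenever }(N-1)/w>\beta>1.\tag{10}$$
Take $w'$ large, and put $b=\lfloor w'/w\rfloor$ and $N'=\lfloor\beta w'\rfloor$. Then $(N-1)b\ge N'$. Let $B'\subseteq[0,1]^{N'}$ be $w'$-separated.

Expand each of $N$ coordinates into $b$ coordinates by a measure-preserving Borel map $[0,1]\to[0,1]^b$. Let $B$ be the event that a window in $B'$ starts at one of the first $b$ expanded positions. These $b$ possibilities are disjoint, so $\operatorname{vol}(B)=b\operatorname{vol}(B')$. Two windows in $B$ at distance in $[1,w-1]$ would give two windows in $B'$ at distance in $[1,wb-1]$. Hence $B$ is $w$-separated, and $\Lambda(N,w)\ge(1-w/w')\Lambda(N',w')$. Letting $w'\to\infty$ proves (10).

By (9) and (10), if $n/w\to\alpha>1$, then all limit points of $\Phi$ lie in $[F(\alpha-),F(\alpha+)]$. Theorem 1(c) now gives $F(1+)\le1/e$. Conversely, the set of points of $[0,1]^w$ in which the first coordinate, and no other, exceeds $1-1/w$ is $w$-separated. So $\Lambda(w,w)\ge(1-1/w)^{w-1}\ge1/e$, and $F(1+)=1/e$.

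### 5.2 Integer ratios

Let $m\ge2$ and $M=mw-1$. In a sequence of period $M$, at most $m-1$ windows per period lie in a $w$-separated set. Taking a uniformly random period gives
$$\Lambda(N,w)\le\frac{w(m-1)}M=1-\frac{w-1}{mw-1}\qquad(N\le M).\tag{11}$$
For $m=2$ this is the bound of [2].

For the lower bound we use the position of the maximum modulo $w$. This idea appears for $w=2$ in [9, 13], and in the mod-minimizers of [14].

Let $0\le\Delta<w$ be an integer, let $0<\theta\le1$, and put $N=M-\Delta$. Index the coordinates by $\Delta+1,\dots,M$. Define $B$ by two conditions:

1. The maximum is unique, exceeds $1-\theta$, and lies at one of $w,2w,\dots,(m-1)w$.
2. The coordinates at the positions $jw-i$, for $2\le j\le m$ and $1\le i\le\Delta$, are at most $1-\theta$.

Suppose the windows at offsets $0$ and $d\in[1,w-1]$ both lie in $B$, with maxima at $a=jw$ and $a'=d+j'w$. Then $a\ne a'$, and $a'$ lies in the first window. If $d<w-\Delta$, then $a$ lies in the second window, so each maximum exceeds the other. If $d\ge w-\Delta$, then condition 2 for the first window applies to $a'$, contradicting condition 1 for the second. So $B$ is $w$-separated.

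The position of the maximum is uniform and independent of its value. Given both, every other coordinate exceeds $1-\theta$ with probability at most $\theta$. Hence
$$\Lambda(M-\Delta,w)\ge\frac{w(m-1)}{N}\big(1-(1-\theta)^N-m\Delta\theta\big).\tag{12}$$

Taking $\Delta=0$ and $\theta=1$ shows that (11) is an equality when $N=M$. Put $m_-=\lfloor(n-h+1)/w\rfloor$ and $m_+=\lceil(n+1)/w\rceil$. If $w=o(n)$, then $m_\pm w\sim n$, and (9) gives
$$(1-n^{-2})\Big(1-\frac{w-1}{m_-w-1}\Big)\le\Phi\le1-\frac{w-1}{m_+w-1}.$$
This proves (a).

Now fix a small $\varepsilon>0$. Take $N=\lfloor(m-\varepsilon)w\rfloor$ and $\theta=1/(w\sqrt\varepsilon)$ in (12). Together with (11), this gives
$$(1-1/m)\big(1-e^{-1/\sqrt\varepsilon}-m\sqrt\varepsilon\big)\le F(m-\varepsilon)\le1-1/m.$$
So $F(m-)=1-1/m$. This is the lower bound in (b), and (9) and (11) give the upper bound.

### 5.3 The jumps

It remains to show that $F(m)>1-1/m$. Use the $mw$ coordinates $0,\dots,M$, and put $\theta=\varepsilon/w$ with $0<\varepsilon<1/m$. Call a coordinate *high* if it is at least $1-\theta$. The *leader* is the rightmost position $i\in[1,M]$ that maximizes $\min(x_i,1-\theta)$.

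Let $B_0$ be the event that the leader lies in $\{w,\dots,(m-1)w\}$. Position $a$ is the leader with probability
$$\theta(1-\theta)^{M-a}+\frac{(1-\theta)^M}M\ge\frac{(1-\theta)^M(1+M\theta)}M\ge\frac{1-m^2\varepsilon^2}M.$$

Let $B_1$ be the event that all of the following hold:

- Position $0$ is the only high position.
- The maximum over $[1,M]$ is unique and lies in $(w/2,w)$.
- The maximum over $[w,M]$ is unique, and its position has residue modulo $w$ in $[0,w/2]$.

The set $B_1$ is disjoint from $B_0$. Its three conditions are independent, so $w\operatorname{vol}(B_1)\to\varepsilon e^{-m\varepsilon}/(4m)$ as $w\to\infty$.

To see that $B_0\cup B_1$ is $w$-separated, suppose it contains the windows at offsets $0$ and $d\in[1,w-1]$.

- *Both are in $B_0$.* Both leaders lie in $[d+1,M]$, so they coincide. But their residues modulo $w$ differ.
- *The second is in $B_1$.* Then $d$ is the last high position of the first window, so that window is in neither set.
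- *The first is in $B_1$ and the second is in $B_0$.* The second leader lies in $[w,M]$, has residue $d$, and maximizes the coordinates on $[d+1,M]$. The third condition for $B_1$ forces $d\le w/2$. The second condition then gives a strictly larger coordinate in $[d+1,M]$.

Each case is contradictory. Therefore
$$F(m+)\ge F(m)\ge\Big(1-\frac1m\Big)(1-m^2\varepsilon^2)+\frac{\varepsilon e^{-m\varepsilon}}{4m},$$
which exceeds $1-1/m$ for small $\varepsilon$. ∎

## 6. The exact value: proof of Theorem 4

Partition $\Sigma^n$ into rotation classes. There are $\frac1n\sum_{d\mid n}\varphi(d)q^{n/d}$ classes. Each has an odd size $d$ and contains at most $(d-1)/2$ words of an $(n-1)$-WMU code, since consecutive rotations cannot both be codewords. This is the known upper bound [8, 9].

To attain it, we construct a colouring $\chi:\Sigma^{n-1}\to\{\pm1\}$ with the following property:

> Every class contains exactly one word whose prefix and suffix of $n-1$ letters have the same colour.

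Given such a colouring, let $C$ consist of the words whose prefix has colour $+1$ and whose suffix has colour $-1$. This code is $(n-1)$-WMU. Going around a class of size $d$, the colour changes $d-1$ times, equally often in each direction. So $C$ contains $(d-1)/2$ words of that class, as required.

We use a variant of Mykkeltveit's embedding [15]. Put $\zeta=-e^{\pi\mathrm i/n}$. Since $n$ is odd, $\zeta^n=1$. For $u\in\Sigma^{n-1}$ let
$$Z(u)=\sum_{j=1}^{n-1}u_j\zeta^j.$$
Represent a class by an $n$-periodic sequence $(x_t)$. Put $u^{(t)}=x_{t+1}\cdots x_{t+n-1}$ and $z=\sum_{j=0}^{n-1}x_j\zeta^j$. The word $x_t\cdots x_{t+n-1}$ has prefix $u^{(t-1)}$ and suffix $u^{(t)}$, and
$$x_t+Z(u^{(t)})=\zeta^{-t}z.\tag{13}$$

Call the class *null* if $z=0$. In a null class of size $d$, we have $Z(u^{(t)})=-x_t$. So $Z(u^{(t)})$ is real, and $u^{(t)}$ determines both the class and $t$ modulo $d$. The following rules are therefore consistent:

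1. If $\operatorname{Im}Z(u)\ne0$, let $\chi(u)$ be its sign.
2. In each null class of size $d$, let $\chi(u^{(t)})=(-1)^t$ for $0\le t<d$.
3. Colour all remaining words arbitrarily.

Null classes have the required property because $d$ is odd. For any other class, write $z=|z|e^{\mathrm i\phi}$. Since $x_t$ is real, (13) gives
$$(-1)^t\operatorname{Im}Z(u^{(t)})=|z|\sin(\phi-\pi t/n).$$
So $\epsilon_t=(-1)^t\chi(u^{(t)})$ equals the sign of this sine wherever the sine is nonzero. The zeros of the sine are $n$ apart. If one falls at an integer, the two neighbouring values have opposite signs. Hence, whatever colours were assigned at the zeros, $\epsilon_{t-1}\ne\epsilon_t$ for exactly one $t$ modulo $n$. Equivalently, $\chi(u^{(t-1)})=\chi(u^{(t)})$ for exactly one $t$ modulo $n$. ∎

**Corollary 6 (Lichiardopol's conjecture).** For every odd prime $n$ and every $q\ge2$, the undirected de Bruijn graph on $\Sigma^n$, with loops deleted, has independence number
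$$\frac{(n-1)(q^n-q)}{2n}+1.$$

*Proof.* This number is an upper bound by [8]; see also [9, Theorem 1]. The code $C$ above is an independent set with one word fewer, and it does not contain $0^n$. The neighbours of $0^n$ are $b0^{n-1}$ and $0^{n-1}b$ with $b\ne0$. Since $\operatorname{Im}\zeta<0<\operatorname{Im}\zeta^{n-1}$, the first has a prefix of colour $-1$ and the second has a suffix of colour $+1$. Neither lies in $C$, so $C\cup\{0^n\}$ is independent. ∎

## References

1. S. M. H. Tabatabaei Yazdi, H. M. Kiah, R. Gabrys, O. Milenkovic, Mutually uncorrelated primers for DNA-based data storage, *IEEE Trans. Inform. Theory* 64 (2018), 6283–6296; arXiv:1709.05214.
2. S. R. Blackburn, N. N. Esfahani, D. L. Kreher, D. R. Stinson, Constructions and bounds for codes with restricted overlaps, arXiv:2211.10309.
3. L. Stanovnik, Codes with restricted overlaps: expandability, constructions, and bounds, arXiv:2411.02899.
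4. E. N. Gilbert, Synchronization of binary messages, *IRE Trans. Inform. Theory* 6 (1960), 470–477.
5. V. I. Levenshtein, The maximal number of words in codes without overlap, *Problemy Peredachi Informatsii* 6 (1970).
6. S. R. Blackburn, A tight upper bound on non-overlapping codes, arXiv:2611.21913.
7. S. Bilotta, E. Pergola, R. Pinzani, A new approach to cross-bifix-free sets, *IEEE Trans. Inform. Theory* 58 (2012), 4058–4063.
8. N. Lichiardopol, Independence number of de Bruijn graphs, *Discrete Math.* 306 (2006).
9. P. Majer, M. Novaga, On the independence number of de Bruijn graphs, arXiv:2604.14671.
10. E. Fimmel, C. Michel, F. Pirot, J.-S. Sereni, L. Strüngmann, Comma-free codes over finite alphabets, preprint hal-02376793 (2019).
11. L. Stanovnik, M. Moškon, M. Mraz, In search of maximum non-overlapping codes, *Des. Codes Cryptogr.* 92 (2024), 1299–1326.
12. D. Zakharov, An isoperimetric inequality for word overlap, arXiv:2602.20143.
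13. W. T. Trotter, P. Winkler, Ramsey theory and sequences of random variables, *Combin. Probab. Comput.* 7 (1998).
14. R. Groot Koerkamp, G. E. Pibiri, The mod-minimizer: a simple and efficient sampling algorithm for long $k$-mers, *Proc. WABI* (2024).
15. J. Mykkeltveit, A proof of Golomb's conjecture for the de Bruijn graph, *J. Combin. Theory Ser. B* 13 (1972), 40–45.
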